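# The collapsing theorem for quantum and super Frobenius twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chałupnik's collapsing theorem expresses Ext-groups between Frobenius twists of strict polynomial functors through untwisted Ext-groups. We extend it to $q$-Schur algebras at every root of unity and in every characteristic, and to strict polynomial superfunctors. This proves conjectures of Deturck and of Giordano. The isomorphisms respect both cup products and Yoneda products, for any number of twists. The original theorem is the case $q=1$.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge0$, and let $\mathcal P$ be the category of strict polynomial functors over $k$. We say *size* for polynomial degree and reserve *degree* for cohomological degree. For $p>0$, write $\mathrm{Fr}(F)=F^{(1)}$.

Let $A$ be a commutative graded algebra, concentrated in even nonnegative degrees and finite-dimensional in each degree. The functor $G_A(V)=G(V\otimes A)$ is graded through the action of $\mathbb G_m$ on $A$. We regard it as a complex with zero differential, so that
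$$\operatorname{Ext}^n_{\mathcal P}(F,G_A):=\operatorname{Hom}_{D(\mathcal P)}(F,G_A[n])=\bigoplus_{s+t=n}\operatorname{Ext}^s_{\mathcal P}(F,(G_A)^t).$$
These groups have cup products, because $(G\otimes G')_A=G_A\otimes G'_A$. They also have a composition. For $f\in\operatorname{Ext}^*(F,G_A)$ and $g\in\operatorname{Ext}^*(G,H_A)$, put
$$g\bullet f=\mu_H\circ g_A\circ f,$$
where $\mu_H:(H_A)_A\to H_A$ is induced by multiplication in $A$.

### Previous results

**Classical twists.** Chałupnik [C1, Theorem 3.2 and Corollary 3.7] proved a strong form of Touzé's conjecture from [T1]:
$$\operatorname{Ext}^*_{\mathcal P}(F^{(r)},G^{(r)})\cong\operatorname{Ext}^*_{\mathcal P}(F,G_A),\qquad A=\operatorname{Ext}^*_{\mathcal P}(I^{(r)},I^{(r)}).$$
Other proofs, and versions for bifunctors and classical groups, are given or surveyed in [T2, vdK, T3]. Multiplicative refinements appear in [TvdK], for the universal classes, and in [C2], as a dg formality theorem.

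**Quantum twists.** Deturck conjectured the analogous formula for the quantum Frobenius twist at a root of unity of odd order $\ell$; see [De1] and [De2, Conjecture 1.1]. He proved it when $p=0$ or $p$ exceeds the sizes of $F$ and $G$. In arbitrary characteristic, [De2] constructs quantum Troesch complexes and a twisting spectral sequence for $\ell=3$. Collapse is left open in general, even for $\ell=3$.

**Super twists.** Giordano conjectured the formula for the even Frobenius twists of superfunctors [Gi, Conjecture 1.1]. He proved it for special pairs $F,G$, and for all pairs in degrees below $2p^{2r-1}$ [Gi, Theorem 1.2].

### Main theorem

We consider a functor $\Phi:\mathcal P\to\mathcal C$ in two settings.

* **(Q)** Let $q\in k^\times$, and suppose that $\ell\ge2$ is the least integer with $1+q+\dots+q^{\ell-1}=0$. Let $\mathcal C$ be the category of quantum polynomial functors. Its size $d$ part is the module category of the $q$-Schur algebra $S_q(n,d)$, for $n\ge d$. Let $\Phi$ be the quantum Frobenius twist, and put $N=\ell$. If $q=1$, then $\ell=p$, $\mathcal C=\mathcal P$ and $\Phi=\mathrm{Fr}$.
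* **(S)** Let $p$ be odd, let $\mathcal C$ be the category of strict polynomial superfunctors, and let $(\Phi F)(V)=F(V_{\bar0}^{(1)})$. Put $N=\infty$.

For $r\ge1$ (only $r=1$ if $p=0$), put $\Phi_r=\Phi\circ\mathrm{Fr}^{r-1}$ and
$$E_r=k[e_1,\dots,e_r]/(e_1^p,\dots,e_{r-1}^p,e_r^N),\qquad |e_j|=2p^{j-1}.$$
The last relation is omitted when $N=\infty$.

**Theorem 1.** *In both settings there are graded isomorphisms*
$$\Theta:\operatorname{Ext}^*_{\mathcal P}(F,G_{E_r})\xrightarrow{\ \sim\ }\operatorname{Ext}^*_{\mathcal C}(\Phi_rF,\Phi_rG),$$
*natural in $F$ and $G$ in the bounded derived category of finite-dimensional functors, with the following properties.*

1. *For cup products, $\Theta(f\otimes f')=\Theta(f)\otimes\Theta(f')$.*
2. *For Yoneda products, $\Theta(g\bullet f)=\Theta(g)\circ\Theta(f)$.*
3. *On the summand $\operatorname{Ext}^*_{\mathcal P}(F,G)$, the map $\Theta$ is induced by $\Phi_r$.*

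The isomorphism is new in setting (Q) with $q\ne1$, where it proves Deturck's conjecture and also covers even $\ell$. It is also new in setting (S), where it proves Giordano's Conjecture 1.1 in all degrees. Properties 1 and 2 go beyond both conjectures. For $q=1$ we obtain an independent proof of Chałupnik's theorem, with products.

**Corollary 2.** *The Yoneda algebra $\operatorname{Ext}^*_{\mathcal C}(\Phi_r\Lambda^d,\Phi_r\Lambda^d)$ is isomorphic to $(E_r^{\otimes d})^{\mathfrak S_d}$.*

In setting (Q), this is the Yoneda algebra of the simple $q$-Schur module whose highest weight has $d$ parts equal to $\ell p^{r-1}$.

### Method

The classical proofs rest on Troesch complexes or on universal classes constructed from them. In the quantum case such complexes have been constructed only for $\ell=3$. We construct the classes by obstruction theory instead. The braiding of $\mathcal C$ produces an $\mathbb E_2$-algebra, and the obstructions lie in odd cohomology groups, which vanish.

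Several ideas come from earlier work. The use of the adjoint of the twist is due to Chałupnik [C1]. The passage from universal classes to untwisting follows the pattern of [C1, T3]. Comparing de Rham and Koszul complexes is the method of [FS, FFSS], used in the quantum case in [De1]. Even $\mathbb E_2$-cell structures on polynomial algebras, and related formality results, are known in homotopy theory; see [Lu, Ho]. We need a version inside a category of bifunctors.

## 2. Preliminaries

### 2.1. Derived categories

Write $\Gamma^{d,V}=\Gamma^d\operatorname{Hom}(V,-)$ and $S^d_W=S^d(W\otimes-)$. These are projective generators and injective cogenerators of $\mathcal P_d$. For a composition $\nu$, write $S^\nu=\bigotimes_iS^{\nu_i}$, and similarly $\Gamma^\nu$ and $\Lambda^\nu$.

In the proofs we allow arbitrary direct sums in $\mathcal P$ and $\mathcal C$. For $\mathcal A=\mathcal P$ or $\mathcal C$, let $\mathcal P\boxtimes\mathcal A$ be the category of strict polynomial functors of an auxiliary variable $W$ with values in $\mathcal A$. Its tensor product and braiding are pointwise. Objects of $\mathcal P\boxtimes\mathcal P$ are bifunctors of $(W,V)$. Functors such as $\Phi$, $\mathrm{Fr}$ and $(-)_A$ act on the variable $V$. Put
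$$U=W\otimes V,\qquad \mathbf S=\bigoplus_{d\geq 0}\mathbf S_d,\qquad \mathbf S_d=S^d(U).$$

All these categories are braided, with exact tensor products. A braided monoidal category is an $\mathbb E_2$-algebra in categories [HA, 5.1.2.4], and localization preserves finite products [HA, §4.1.7]. Their derived $\infty$-categories are therefore $\mathbb E_2$-monoidal. For $\mathcal P$ and $\mathcal P\boxtimes\mathcal P$ they are symmetric monoidal.

The functor $\Phi$ is exact and braided monoidal. This is immediate in setting (S), and Lemma 3 checks the braiding in setting (Q). Its derived right adjoint $K$ is consequently lax $\mathbb E_2$-monoidal, and the adjunction passes to $\mathbb E_2$-algebras [HA, §7.3.2]. Explicitly,
$$H^*(KM)_d(V)=\operatorname{Ext}^*_{\mathcal C}(\Phi\Gamma^{d,V},M),$$
and the lax structure is given by cup products. The same formula holds with the parameter $W$.

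### 2.2. Two classical facts

Let $\Delta_\lambda$ and $\nabla_\lambda$ denote the Weyl and Schur functors.

**(F1)** The bifunctor $S^d(U)$ has a filtration with quotients $\nabla_\lambda(W)\otimes\nabla_\lambda(V)$. Dually, $\Gamma^d(U)$ has one with quotients $\Delta_\lambda(W)\otimes\Delta_\lambda(V)$ [ABW]. Tensor products of Schur functors have filtrations by Schur functors, and $\operatorname{Ext}^{>0}(\Delta_\lambda,\nabla_\nu)=0$ [Ja, II.4].

**(F2)** For $d\ge1$, the global dimension of $\mathcal P_d$ is at most $2d-2$ [To].

### 2.3. The quantum category

To cover the usual conventions at once, choose $\alpha,\beta\in k^\times$ with $\alpha\beta=q$ and $\alpha^\ell=\beta^\ell=1$. Such a choice always exists: take one parameter equal to $1$, as in [DD]. Deturck's convention is $\alpha=\beta$, a primitive root of unity of odd order $\ell$.

On $k^n\otimes k^n$, define, for $i<j$,
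$$\sigma(v_i\otimes v_i)=q\,v_i\otimes v_i,\qquad \sigma(v_i\otimes v_j)=\alpha\,v_j\otimes v_i,$$
$$\sigma(v_j\otimes v_i)=\beta\,v_i\otimes v_j+(q-1)v_j\otimes v_i.$$
This gives an action of the Hecke algebra $\mathcal H_d$ on $(k^n)^{\otimes d}$. An object of $\mathcal C_d$ is a linear functor on the category of these $\mathcal H_d$-modules. The tensor product is pointwise in $n$, and the braiding on tensor powers is generated by $\sigma$.

Let $S_q$ and $\Lambda_q$ be the quotients of the tensor algebra by the ideals generated by $\operatorname{im}(\sigma-q)$ and $\ker(\sigma-q)$. They have the usual monomial bases. Their respective generators satisfy
$$y_jy_i=\beta y_iy_j,\qquad\text{and}\qquad \xi_i^2=0,\quad \xi_i\xi_j+\alpha\xi_j\xi_i=0\qquad(i<j).$$

We use the following standard facts [DD, DPW, Do, HY].

* Each $\mathcal C_d$ has finite global dimension. The character of a finite-dimensional object determines its composition factors.
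* The $S_q^\nu$ are injective cogenerators, and the tensor products $\Gamma_q^\nu$ of quantum divided powers are projective generators. For finite-dimensional $M$ with weight spaces $M_\nu$,
$$\operatorname{Hom}(\Gamma_q^\nu,M)=M_\nu,\qquad \operatorname{Hom}(M,S_q^\nu)=M_\nu^*.$$
* The twist $\Phi$, induced by taking $\ell$-th powers of quantum matrix coordinates, is exact, fully faithful and monoidal. It multiplies weights by $\ell$. The algebra $\Phi S$ is the subalgebra $k[y_1^\ell,\dots,y_n^\ell]$ of $S_q$.

The objects $\Lambda_q^d$ and $\Phi\Lambda^d$ are simple, since their weights form one orbit with multiplicity one. Each is therefore determined by its character.

**Lemma 3.** *The quantum twist $\Phi$ is braided.*

*Proof.* Every finite-dimensional functor is a subquotient of a sum of tensor powers. By exactness, naturality and the hexagon identities, it suffices to check that the braiding on $\Phi I\otimes\Phi I$ is the flip. By full faithfulness it is a linear combination of the identity and the flip. It sends $y_1^\ell\otimes y_2^\ell$ to $\alpha^{\ell^2}y_2^\ell\otimes y_1^\ell=y_2^\ell\otimes y_1^\ell$, so it is the flip. ∎

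### 2.4. The cohomological input

Put $X=\Phi I$, $E=\operatorname{Ext}^*_{\mathcal C}(X,X)$ and $\mathcal O=K\Phi\mathbf S$. Then $\mathcal O$ is an $\mathbb E_2$-algebra, so its cohomology is graded commutative.

**Proposition 4.** *In both settings the following hold.*

1. *$E=k[x]/(x^N)$, with $|x|=2$.*
2. *Cup products give an isomorphism*
$$S(W\otimes V\otimes E)\xrightarrow{\ \sim\ }H^*\mathcal O(W,V)=\bigoplus_d\operatorname{Ext}^*_{\mathcal C}(\Phi\Gamma^{d,V},\Phi S^d_W).$$

In setting (S), part 1 is Drupieski's computation [Dr, §4]. Part 2 is [Gi, Proposition 4.5 and its proof], which rests on [DK, Theorem 5.1.2]. In that setting we work in the abelian category with even morphisms. Nothing is lost: the cited groups have no part of odd superdegree, and by taking finite resolutions the same holds for all $\operatorname{Ext}^*(\Phi F,\Phi G)$.

In setting (Q), part 1 is known for $q=1$ [FS] and for odd $\ell$ [De1]. We now prove both parts in general.

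## 3. Proof of Proposition 4 in the quantum case

All complexes in this section are bounded and finite-dimensional in each size. Put $R=\Phi S$ and $\mathcal R=H^*KR$. By full faithfulness, $\mathcal R^0=S$.

**Lemma 5.**

1. *The inclusion $R\to S_q$ induces $S\simeq KS_q$.*
2. *The map $KM\otimes KM'\to K(M\otimes M')$ is an equivalence.*
3. *$K\Lambda_q^{\ell d}\simeq\Lambda^d[-(\ell-1)d]$.*
4. *Multiplication gives $\mathcal R(V)\otimes\mathcal R(V')\cong\mathcal R(V\oplus V')$.*

*Proof.* If some part of $\nu$ is not divisible by $\ell$, then $KS_q^\nu=0$ by weights. The inclusion $\Phi S^\nu\to S_q^{\ell\nu}$ gives an injection
$$\operatorname{Hom}(F,S^\nu)\to\operatorname{Hom}(\Phi F,S_q^{\ell\nu})$$
between spaces of equal dimension. Thus $S^\nu\simeq KS_q^{\ell\nu}$, compatibly with tensor products. This proves part 1, and part 2 for injective objects. Finite injective resolutions give part 2 in general.

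The quantum polynomial ring $S_q$ is Koszul. In size $m$, its normalized bar complex has homology only in bar length $m$, and this homology has the character of $\Lambda_q^m$. The complex is therefore equivalent to $\Lambda_q^m[m]$. Its terms are sums of objects $S_q^\nu$, and $K$ turns it into the bar complex of $S$. Hence $K\Lambda_q^{\ell d}[\ell d]\simeq\Lambda^d[d]$, proving part 3.

For part 4, consider the product map
$$\operatorname{Hom}(\Gamma_q^\nu,R)\otimes\operatorname{Hom}(\Gamma_q^{\nu'},R)\to\operatorname{Hom}(\Gamma_q^\nu\otimes\Gamma_q^{\nu'},R).$$
Both sides are one-dimensional if all parts are divisible by $\ell$, and zero otherwise. The map is bijective because the values of $R$ are domains. Projective resolutions now give
$$\operatorname{Ext}^*(M,R)\otimes\operatorname{Ext}^*(M',R)\cong\operatorname{Ext}^*(M\otimes M',R).$$
Take $M=\Phi\Gamma^{a,V}$ and $M'=\Phi\Gamma^{b,V'}$, and sum over $a,b$. ∎

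### 3.1. The de Rham complex

Write $[a]_q=1+q+\dots+q^{a-1}$. The Hecke transfer
$$1+\sigma_{m-1}+\sigma_{m-1}\sigma_{m-2}+\dots+\sigma_{m-1}\cdots\sigma_1$$
induces a morphism $S_q^m\to S_q^{m-1}\otimes I$. Following it by multiplication in $\Lambda_q$ defines an operator on $\Omega=S_q\otimes\Lambda_q$:
$$\partial(y^a\otimes\omega)=\sum_i[a_i]_q\,\alpha^{a_{i+1}+\dots+a_n}\,y^{a-\varepsilon_i}\otimes\xi_i\omega.$$
The relations of $\Lambda_q$ give $\partial^2=0$. Since $[\ell]_q=0$ and $\alpha^\ell=\beta^\ell=1$, the operator is $R$-linear. Place $\Lambda_q^t$ in degree $t$. Then $\Omega$ is a dg $R$-module in $\mathcal C$, whose value at each $n$ is a bounded complex of free modules.

The quotient $\bar\Omega=k\otimes_R\Omega$ has basis $y^a\otimes\xi_J$ with all $a_i<\ell$. Consider its subcomplex of weight $w$.

If $0<w_i<\ell$ for some $i$, the $i$-th summand of $\partial$ is an isomorphism from the terms without $\xi_i$ to the terms with $\xi_i$. The subcomplex is then a shifted cone of an isomorphism, so it is acyclic.

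The remaining weights lie in $\{0,\ell\}^n$. Each contributes one basis vector, whose degree is the number of nonzero coordinates. By characters,
$$\bar\Omega_{\ell d}\simeq\Phi\Lambda^d[-d].\tag{1}$$

Next filter $\Omega$ by the submodules $\Omega^{\ge t}$. By Lemma 5, $K$ kills the $t$-th quotient unless $t=\ell b$. In that case it gives $S\otimes\Lambda^b[-(2\ell-1)b]$. These degrees are distinct and never adjacent. Hence
$$\mathcal M:=H^*K\Omega\cong\bigoplus_{b\ge0}S\otimes\Lambda^b[-(2\ell-1)b]\tag{2}$$
as a graded module over $\mathcal R^0=S$.

### 3.2. Size one

The kernel of $\Omega_\ell\to\bar\Omega_\ell$ is $X$. By (1), there is a triangle
$$X\to\Omega_\ell\to X[-1]\xrightarrow{x}X[1].$$
It gives a long exact sequence
$$\cdots\to E^{j-2}\xrightarrow{x}E^j\to\mathcal M_1^j(k)\to E^{j-1}\xrightarrow{x}E^{j+1}\to\cdots.$$
By (2), $\mathcal M_1^j=0$ unless $j=0$ or $j=2\ell-1$.

We have $E^0=k$, and the sequence gives $E^1=0$. It also shows that $x:E^{j-2}\to E^j$ is bijective for $2\le j\le2\ell-2$ and for $j\ge2\ell+1$. Finite global dimension then forces $E^j=0$ for $j\ge2\ell-1$. Thus $E=k[x]/(x^\ell)$.

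### 3.3. Higher sizes

Put $\mathcal R'=S(V\otimes E)$. We show by induction on size that the algebra map $u:\mathcal R'\to\mathcal R$ is bijective. This is clear in sizes $0$ and $1$. Let $d\ge2$, assume it in sizes below $d$, and put
$$Z=\ker u_d,\qquad C=\operatorname{coker}u_d.$$

Call a functor of size $d$ *additive* if each of its weights has only one nonzero coordinate. By Lemma 5(4) and induction, $Z$ and $C$ are additive. Call a functor *exterior* if it is a sum of functors $\Lambda^\nu$.

There are no nonzero maps in either direction between an additive functor and an exterior functor of size $d$. Indeed, $\Lambda^\nu$ is both a subobject and a quotient of $I^{\otimes d}$. Maps to or from $I^{\otimes d}$ are computed by the weight space $(1,\dots,1)$, which vanishes for an additive functor.

For $Y=k$ or $Y=\Omega$, consider the normalized bar complex $B(k,R,Y)$. By Koszul duality for $S$ and by (1),
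$$B(k,R,k)_{\ell d}\simeq\Phi\Lambda^d[d],\qquad B(k,R,\Omega)_{\ell d}\simeq\Phi\Lambda^d[-d].\tag{3}$$
Filter by bar length and apply $K$. The filtration is finite in each size. Lemma 5(2) gives a spectral sequence in $\mathcal P_d$ with second page
$$\operatorname{Tor}^{\mathcal R}_a(k,H^*KY)_d\ \Longrightarrow\ H^*KB(k,R,Y)_d.\tag{4}$$
A class in $\operatorname{Tor}_a$ of internal degree $t$ has total degree $t-a$.

**Tor over $\mathcal R'$.** For $Y=k$, the size $d$ part is $\Lambda^d(V\otimes E)$, placed in $\operatorname{Tor}_d$.

For $Y=\Omega$, write $\bar E=xE$. The space $V\otimes\bar E$ acts as zero on $\mathcal M$, because its degrees lie strictly between $0$ and $2\ell-1$. By (2), $\mathcal M$ is free over $S(V)$. Therefore
$$\operatorname{Tor}_a^{\mathcal R'}(k,\mathcal M)_d=\Lambda^a(V\otimes\bar E)\otimes\Lambda^{d-a}(V)[-(2\ell-1)(d-a)].$$
The copies of $V$ here have total degrees $1,3,\dots,2\ell-1$. With the total grading, the two answers are thus
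$$\Lambda^d(V\otimes E)[d]\quad(Y=k),\qquad \Lambda^d(V\otimes E)[-d]\quad(Y=\Omega).\tag{5}$$
Both are exterior and concentrated in total degrees congruent to $d$ modulo $2$.

**Tor over $\mathcal R$.** In both cases $(H^*KY)_0=k$. In size $d$, the map between the bar complexes over $\mathcal R'$ and $\mathcal R$ is an isomorphism on every summand except
$$\mathcal R'_d\otimes k\to\mathcal R_d\otimes k,$$
which has bar length one. Its cone therefore has homology $D_1=C$, $D_2=Z$, and $D_a=0$ otherwise.

The connecting maps go from additive functors to exterior functors, so they vanish. We obtain exact sequences
$$0\to\operatorname{Tor}_a^{\mathcal R'}(k,H^*KY)_d\to\operatorname{Tor}_a^{\mathcal R}(k,H^*KY)_d\to D_a\to0.\tag{6}$$

**Degeneration of (4).** Consider the first page, from the second onwards, that might have a nonzero differential. The differential lowers $a$ by at least two and raises total degree by one.

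Its restriction to the exterior subobject in (6) maps trivially to the additive quotient of the target. This restriction is then zero by parity. So the differential factors through $D_a$. The only possibility left is a map $D_2\to\operatorname{Tor}_0$. Its source is additive and its target is exterior, so it too vanishes.

**Comparison.** Fix $V$. Let $h(z)$, $g(z)$, $P_C(z)$ and $P_Z(z)$ be the Poincaré polynomials of $H^*K\Phi\Lambda^d(V)$, $\Lambda^d(V\otimes E)$, $C(V)$ and $Z(V)$. Put $\epsilon=z^{-1}P_C+z^{-2}P_Z$. Equations (3)–(6) give
$$z^{-d}h=z^{-d}g+\epsilon,\qquad z^dh=z^dg+\epsilon.$$
Thus $z^d\epsilon=z^{-d}\epsilon$, so $\epsilon=0$. Since $P_C$ and $P_Z$ have nonnegative coefficients, $C=Z=0$. This completes the induction.

We have proved Proposition 4(2) for $W=k$. For $W=k^n$, the algebra $\Phi\mathbf S(W)$ is $R^{\otimes n}$, and the result follows from Lemma 5(2). ∎

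## 4. Multiplicative classes

From now on we treat both settings together. For an even integer $n$ and an object $G=\bigoplus G_d$, write $G\langle n\rangle=\bigoplus G_d[-nd]$. This operation is symmetric monoidal and introduces no signs.

The goal of this section is the following result.

**Proposition 6.** *There is a homomorphism of algebras*
$$c:\Phi(\mathbf S\langle2\rangle)\to\Phi\mathbf S$$
*in the homotopy category of $D(\mathcal P\boxtimes\mathcal C)$, whose size one component is $\mathrm{id}_W\otimes x$. If $N<\infty$, each component in $\operatorname{Ext}^{2d}(\Phi\mathbf S_d,\Phi\mathbf S_d)$, $d\ge1$, has $N$-th Yoneda power zero.*

Let $\mathcal D\subset D(\mathcal P\boxtimes\mathcal P)$ be the direct factor consisting of objects with equal size in both variables. It is a stable presentable symmetric monoidal $\infty$-category, and it contains $\mathbf S$ and $\mathcal O$.

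**Lemma 7.**

1. *$\operatorname{Hom}_{\mathcal D}(\Gamma^m(U),\mathcal O[j])=0$ for all $m$ and all odd $j$.*
2. *If $N<\infty$ and $d\ge1$, then $\operatorname{Hom}_{\mathcal D}(\mathbf S_d,\mathcal O[2Nd])=0$.*

*Proof.* For a bifunctor $B$, use the first-quadrant spectral sequence
$$\operatorname{Ext}^s(B,H^t\mathcal O)\Longrightarrow\operatorname{Hom}_{\mathcal D}(B,\mathcal O[s+t]).$$
By Proposition 4, $H^t\mathcal O$ vanishes for odd $t$ and is a sum of bifunctors $S^\nu(U)$ for even $t$. By (F1) and the Künneth formula,
$$\operatorname{Ext}^{>0}(\Gamma^m(U),S^\nu(U))=0.$$
This proves part 1.

For part 2, we have $H^t\mathcal O_d=0$ for $t>2(N-1)d$. The bifunctor $J=H^t\mathcal O_d$ is injective in the variable $W$. Simple bifunctors have the form $L(W)\otimes L'(V)$, and
$$\operatorname{Ext}^s(L\boxtimes L',J)=\operatorname{Ext}^s_{\mathcal P}(L',\operatorname{Hom}_W(L,J)).$$
By (F2), this vanishes for $s>2d-2$. Hence the spectral sequence for $B=\mathbf S_d$ vanishes in total degrees above $2Nd-2$. ∎

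**Lemma 8.** *As an $\mathbb E_2$-algebra in $\mathcal D$, the algebra $\mathbf S\langle2\rangle$ is the colimit of a sequence $P(1)\to P(2)\to\cdots$ such that:*

* *$P(1)=\operatorname{Free}(U[-2])$;*
* *for $m\ge2$, $P(m)$ is the pushout of a diagram*
$$k\longleftarrow\operatorname{Free}(\Gamma^m(U)[-3])\longrightarrow P(m-1).$$

*Here $\operatorname{Free}$ denotes the free $\mathbb E_2$-algebra, and the left arrow is its augmentation.*

*Proof.* Let $\mathbf Q$ be the derived indecomposables functor on augmented $\mathbb E_2$-algebras. It preserves colimits and satisfies $\mathbf Q\operatorname{Free}(M)=M$. We use the theorem that
$$\operatorname{Bar}^{(2)}(P)\simeq k\oplus\mathbf Q(P)[2]$$
for an augmented $\mathbb E_2$-algebra $P$ in a stable presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits. See [Fr, §2, in particular Lemma 2.45], and also [GKR, Theorem 13.7].

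For a strictly commutative algebra, $\operatorname{Bar}^{(2)}$ is the usual iterated bar complex, formed with the shuffle product. In every characteristic there are natural quasi-isomorphisms
$$\bigoplus_m\Lambda^m(U)[m]\to\operatorname{Bar}S(U),\qquad \bigoplus_m\Gamma^m(U)[2m]\to\operatorname{Bar}\Big(\bigoplus_m\Lambda^m(U)[m]\Big).$$
The first is antisymmetrization and is a map of commutative dg algebras. The second is the inclusion of symmetric tensors. Including the shift $[-2m]$ in size $m$, we obtain
$$\mathbf Q(\mathbf S\langle2\rangle)_m\simeq\Gamma^m(U)[-2]\qquad(m\ge1).\tag{7}$$

We need one more observation. Let $f:P\to P'$ be a map of augmented algebras with $P_0=P'_0=k$, and suppose it is an equivalence in sizes below $m$. Then, naturally in $f$,
$$\operatorname{cofib}(f)_m\simeq\operatorname{cofib}(\mathbf Qf)_m.\tag{8}$$
To see this, let $\mathbb T$ be the free nonunital $\mathbb E_2$-algebra monad, and let $\bar P$ be the augmentation ideal. The monadic resolution gives $\mathbf QP=|\mathbb T^\bullet\bar P|$. For $M$ concentrated in positive sizes, $(\mathbb TM)_m$ is the sum of $M_m$ and a term depending only on $M_{<m}$. So the simplicial object $\operatorname{cofib}(\mathbb T^\bullet\bar f)_m$ is constant, with value $\operatorname{cofib}(f)_m$. This proves (8).

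We now construct maps $P(m)\to\mathbf S\langle2\rangle$ that are equivalences in sizes at most $m$, with $\mathbf QP(m)$ concentrated in those sizes. The free algebra $P(1)$ has these properties.

Suppose $P(m-1)$ is given. By (7) and (8), the fibre of $P(m-1)_m\to\mathbf S\langle2\rangle_m$ is
$$C_m=\Gamma^m(U)[-3].$$
Form the pushout $P(m)$ using the map $C_m\to P(m-1)$. The null-homotopy defining the fibre gives a map $P(m)\to\mathbf S\langle2\rangle$.

Truncation to sizes below $m$ is a colimit-preserving symmetric monoidal functor that kills $C_m$. So the pushout does not change these sizes. Apply (8) to $\operatorname{Free}(C_m)\to k$ and to $P(m-1)\to P(m)$. Since $\mathbf Q$ preserves pushouts, we get
$$P(m)_m\simeq\operatorname{cofib}\big(C_m\to P(m-1)_m\big)\simeq\mathbf S\langle2\rangle_m.$$
Also, $\mathbf QP(m)=\operatorname{cofib}(C_m\to\mathbf QP(m-1))$ is concentrated in sizes at most $m$. This completes the induction.

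Filtered colimits of algebras are computed on underlying objects, so $\operatorname{colim}P(m)\simeq\mathbf S\langle2\rangle$. ∎

*Proof of Proposition 6.* The class $\mathrm{id}_W\otimes x$ corresponds to a map $U[-2]\to\mathcal O$, hence to an $\mathbb E_2$-map $P(1)\to\mathcal O$. The obstruction to extending a map from $P(m-1)$ to $P(m)$ lies in
$$\operatorname{Hom}_{\mathcal D}(\Gamma^m(U),\mathcal O[3]),$$
which vanishes by Lemma 7(1). We obtain an $\mathbb E_2$-map $\mathbf S\langle2\rangle\to\mathcal O$. Let $c$ be its adjoint.

By adjunction, the $N$-th power of the size $d$ component lies in $\operatorname{Hom}_{\mathcal D}(\mathbf S_d,\mathcal O[2Nd])$. This group vanishes by Lemma 7(2). ∎

## 5. From classes to natural transformations

The rest of the proof takes place in ordinary derived categories. Complexes are bounded below and finite-dimensional in each size and degree. We suppress even shifts in compositions.

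### 5.1. Kernels

Let $G^\#(V)=G(V^*)^*$. For $G\in D(\mathcal P)$ and $Y\in D(\mathcal P\boxtimes\mathcal A)$, define
$$G\star Y=\operatorname{RHom}_W(G^\#,Y)\in D(\mathcal A).$$
For a bifunctor $B$, apply the same formula to its second variable and keep the first as a parameter. This defines $B\star Y\in D(\mathcal P\boxtimes\mathcal A)$.

In terms of Schur coalgebras, $\star$ is the derived cotensor product of bicomodules. It can be computed by resolving the left argument injectively and using $S^d_W\star Y=Y_d(W)$. It is associative, has $\mathbf S$ as two-sided unit, and commutes with exact linear functors applied to $\mathcal A$.

Let $L,L'$ be composites of functors of the form $\Phi$, $\mathrm{Fr}$, $\langle n\rangle$ and $(-)_A$. Then $G\star L\mathbf S=LG$. A morphism $f:L\mathbf S\to L'\mathbf S$ therefore defines
$$f_G:=G\star f:LG\to L'G.$$
This transformation is natural for all morphisms in the derived category and commutes with shifts. It is also defined on bifunctors, and $f_{\mathbf S}=f$. It has two further properties.

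**(K1)** We have $G\star f_B=f_{G\star B}$, by associativity. In particular, the transformation defined by $f_{\mathbf S_A}$ is $G\mapsto f_{G_A}$.

**(K2)** If $f$ is an algebra homomorphism, then $f_{G\otimes G'}=f_G\otimes f_{G'}$, for functors and for bifunctors.

To prove (K2), use the cup product
$$(G\star Y)\otimes(G'\star Y')\to(G\otimes G')\star(Y\otimes Y'),$$
which is natural in $Y$ and $Y'$. For $Y=Y'=L\mathbf S$, its composite with multiplication is the monoidal isomorphism $LG\otimes LG'\cong L(G\otimes G')$. The same holds for $L'$. Since $f$ commutes with multiplication, (K2) follows.

### 5.2. Actions

Let $\Psi=\Phi_r$. An *operation of slope $n$* on $\Psi$ is an algebra homomorphism $\Psi(\mathbf S\langle n\rangle)\to\Psi\mathbf S$, with $n$ even. Operations compose size by size, and their slopes add. We call an operation *zero* if it vanishes in every positive size.

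Put $A=E_r$ and $TG=G_A$. For each nonzero monomial $m\in A$, the map $v\mapsto v\otimes m$ induces
$$\iota_m:G\langle|m|\rangle\to TG.$$

**Lemma 9.** *Suppose $c_1,\dots,c_r$ are commuting operations on $\Psi$, of slopes $|e_1|,\dots,|e_r|$, that satisfy the defining relations of $E_r$. For $m=\prod e_j^{a_j}$, write $c(m)=\prod c_j^{a_j}$. Then there is a monoidal natural transformation $\theta_G:\Psi TG\to\Psi G$, commuting with shifts, such that*
$$\theta_G\circ\Psi\iota_m=c(m)_G,\qquad \theta_G\circ\theta_{TG}=\theta_G\circ\Psi\mu_G.\tag{9}$$

*Proof.* The algebra $T\mathbf S=S(U\otimes A)$ is the tensor product of the algebras $\mathbf S\langle|m|\rangle$, indexed by the nonzero monomials of $A$. If $A$ is infinite-dimensional, this means the union of the finite tensor products. Since $\Psi$ is braided, $\Psi T\mathbf S$ is the corresponding braided tensor product of algebras. Define
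$$\theta:\Psi T\mathbf S=\bigotimes_m\Psi(\mathbf S\langle|m|\rangle)\xrightarrow{\ \otimes_m c(m)\ }\bigotimes_m\Psi\mathbf S\xrightarrow{\ \mathrm{mult}\ }\Psi\mathbf S.$$
Only finitely many factors are involved on each direct summand $\Psi(S^\nu(U))$.

The first arrow is an algebra homomorphism by naturality of the braiding. The second is one because $\Psi\mathbf S$ is commutative. By (K2), the transformation $\theta_G$ is monoidal. The first identity in (9) holds by construction.

By (K1), the second identity follows once we show that
$$\theta\circ\theta_{T\mathbf S}\qquad\text{and}\qquad\theta\circ\Psi\mu_{\mathbf S}$$
are equal. Both are algebra homomorphisms from $\Psi S(U\otimes A\otimes A)$ to $\Psi\mathbf S$. For the first, this uses that $\theta$ is monoidal and natural on bifunctors.

It therefore suffices to compare them on each tensor factor. These factors are indexed by pairs of monomials $m,m'$ and are included by $\iota_{m'}\iota_m$. Naturality gives
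$$\theta\circ\theta_{T\mathbf S}\circ\Psi(\iota_{m'}\iota_m)=\theta\circ c(m')_{T\mathbf S}\circ\Psi\iota_m=\theta\circ\Psi\iota_m\circ c(m')=c(m)c(m').$$
The second homomorphism restricts to $c(mm')$ if $mm'\ne0$, and to the zero operation otherwise. The relations among the $c_j$ say that the two restrictions agree. ∎

## 6. Proofs of the main results

### 6.1. Compatibility with products

Given operations as in Lemma 9, define
$$\Theta(f)=\theta_G\circ\Psi(f).$$
This is natural in $F$ and $G$. Property 1 of Theorem 1 holds because $\theta$ is monoidal. Property 3 is the first identity in (9) for $m=1$. For property 2, naturality and (9) give
$$\begin{aligned}\Theta(g)\circ\Theta(f)&=\theta_H\circ\Psi g\circ\theta_G\circ\Psi f\\&=\theta_H\circ\theta_{TH}\circ\Psi Tg\circ\Psi f\\&=\theta_H\circ\Psi(\mu_H\circ Tg\circ f)=\Theta(g\bullet f).\end{aligned}$$

It remains to construct the operations and to prove that $\Theta$ is bijective. By finite resolutions and the five lemma, it suffices to check bijectivity for $F=\Gamma^{d,V}$ and $G=S^d_W$. Summing over $d$ gives a map
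$$\Theta:S(W\otimes V\otimes E_r)\to\mathcal E_r:=\bigoplus_d\operatorname{Ext}^*_{\mathcal C}(\Phi_r\Gamma^{d,V},\Phi_rS^d_W).\tag{10}$$
By naturality and property 1, this is an algebra homomorphism.

### 6.2. One twist

Take the operation $c$ of Proposition 6. In size one, (10) sends $w\otimes v\otimes e_1^i$ to $w\otimes v\otimes x^i$. Hence (10) is the isomorphism of Proposition 4. This proves Theorem 1 for $r=1$, including the classical case $\Phi=\mathrm{Fr}$.

### 6.3. Several twists

Let $r=s+1\ge2$. By induction, the classical twist $\mathrm{Fr}^s$ has operations $b_1,\dots,b_s$ that satisfy Lemma 9 and give Theorem 1. Define operations on $\Phi_r=\Phi\,\mathrm{Fr}^s$ by
$$c_j=\Phi(b_j)\quad(j\le s),\qquad c_r=c_{\mathrm{Fr}^s\mathbf S}.$$
By (K2), $c_r$ is an operation, and its slope is $2p^s$. It commutes with each $\Phi(b_j)$, because $c$ is natural on the derived category of bifunctors. If $N<\infty$, Proposition 6 gives $c_r^N=0$. The other relations are inherited from the $b_j$. So Lemma 9 applies.

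Let $E^{(s)}$ be the $s$-th twist of $E$, with degrees multiplied by $p^s$. There is a monoidal natural isomorphism
$$(G^{(s)})_E\cong(G_{E^{(s)}})^{(s)}.$$
Apply the theorem first for $\Phi$ and then for $\mathrm{Fr}^s$. Both isomorphisms preserve cup products, so
$$\mathcal E_r\cong S\big(W\otimes V\otimes\operatorname{Ext}^*_{\mathcal P}(I^{(s)},I^{(s)})\otimes E^{(s)}\big).$$
Thus $\mathcal E_r$ is the symmetric algebra on its size one part. It is enough to check (10) in size one, that is, for $F=G=I$.

The maps $\iota_{x^i}$ identify $(I^{(s)})_E$ with $\bigoplus_{0\le i<N}I^{(s)}[-2ip^s]$. By the case of one twist and (9), the space $\operatorname{Ext}^*(\Phi_rI,\Phi_rI)$ has basis
$$(c_{I^{(s)}})^i\circ\Phi(\gamma),\qquad 0\le i<N,$$
where $\gamma$ runs through a basis of $\operatorname{Ext}^*_{\mathcal P}(I^{(s)},I^{(s)})$. By induction, we may take for $\gamma$ the monomials in the $(b_j)_I$ with exponents below $p$.

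The resulting basis consists exactly of the classes $c(m)_I$, for the nonzero monomials $m$ of $E_r$. Hence (10) is bijective in size one. This proves Theorem 1. ∎

Taking $F=\Gamma^{d,V}$ shows that the adjoint of $\theta$ is an isomorphism $G_{E_r}\simeq K_r\Phi_rG$, where $K_r$ is the derived right adjoint of $\Phi_r$. So the derived statement [C1, Theorem 3.2] also holds in both settings.

### 6.4. Proof of Corollary 2

The functor $(\Lambda^d)_{E_r}$ is a sum of shifts of functors $\Lambda^\nu$. The summands are indexed by multisets of $d$ monomials of $E_r$, and $\nu$ records the multiplicities.

By (F1), $\operatorname{Ext}^{>0}(\Lambda^d,\Lambda^\nu)=0$. The space $\operatorname{Hom}(\Lambda^d,\Lambda^\nu)$ is spanned by the comultiplication, since it embeds in the one-dimensional space $\operatorname{Hom}(\Lambda^d,I^{\otimes d})$.

The natural map $E_r\to\operatorname{Hom}(V,V\otimes E_r)$ and strict polynomial functoriality give
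$$(E_r^{\otimes d})^{\mathfrak S_d}=\Gamma^d(E_r)\to\operatorname{Ext}^*_{\mathcal P}(\Lambda^d,(\Lambda^d)_{E_r}).$$
This is an algebra homomorphism for the composition $\bullet$. It sends the orbit sum of a multiset to the corresponding comultiplication, so it is bijective. Property 2 of Theorem 1 finishes the proof. ∎
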